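\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dens}{dens}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Chebyshev's bias for Gaussian primes in sharp sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devin proved, under GRH, that an absolutely convergent combination of the prime number error terms of infinitely many $L$-functions has a limiting logarithmic distribution. We replace absolute convergence by square-summability, both for coefficients in a Hilbert space and for almost every value of a parameter. Under GRH this gives a limiting distribution for the count of Gaussian primes in every sector whose sides avoid a set of directions of Hausdorff dimension zero. Under further hypotheses of the type of the Ratios Conjecture we prove Devin's two conjectures on the primes $a^2+4b^2$.
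\end{abstract}

\maketitle

\section{Introduction}

Every prime $p\equiv1\bmod4$ has exactly one representation $p=a^2+4b^2$ in positive integers. By Hecke's equidistribution theorem \cite{Hecke}, each of the conditions $a>2b$ and $a\equiv1\bmod4$ holds for half of these primes. Devin \cite{Devin} studied the biases in these two statements, that is, the signs of
\[
D_1(x)=\sum_{p=a^2+4b^2\le x}\sgn(a-2b),\qquad D_2(x)=\sum_{p=a^2+4b^2\le x}\chi_4(a),
\]
where $\chi_4$ is the non-trivial character modulo $4$. We write $\dens(\mathcal P)$ for the logarithmic density $\lim_{Y\to\infty}\frac1Y\int_0^Y\mathbf 1_{\mathcal P}(e^y)\diff y$. She made two conjectures.

\begin{conj}[Devin]\label{conjA}
One has $D_1(x)<0$ for more than half of the $x$, in logarithmic density, and $D_1(x)=\Omega_\pm(\sqrt x/\log x)$.
\end{conj}

\begin{conj}[Devin]\label{conjB}
One has $\dens\{x:D_2(x)\ge0\}=1$ and $D_2(x)=\Omega_+(\sqrt x/\log x)$.
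\end{conj}

The relevant $L$-functions form two families $L(s,\xi_m)$ and $L(s,\psi_m)$, $m\geq0$, recalled in Section~\ref{sec Hecke}. By GRH we mean the Riemann Hypothesis for both families. Hypothesis LI says that in each family the positive ordinates of the zeros, listed with multiplicity, are linearly independent over $\mathbf Q$. Hypothesis MIN, taken from \cite{Devin}, says that each function vanishes at $\frac12$ to order at most $1$.

The main theorem of \cite{Devin} gives a limiting distribution for absolutely convergent combinations of infinitely many $L$-functions. It does not apply to any sharp sector, because the Fourier coefficients of a step function have size $1/m$. Our main result, Theorem~\ref{main}, requires only a weighted sum of \emph{squares} of the coefficients to converge.

Here is a consequence. For $0<\eta<\frac\pi4$, let $D_1(x;\eta)$ be the sum $D_1(x)$ without the primes for which $a+2ib$ makes an angle less than $\eta$ with the diagonal. Define $D_2(x;\eta)$ in the same way from $D_2(x)$ and the imaginary axis.

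\begin{theo}\label{races}
Assume GRH. The following holds for all $\eta\in(0,\frac\pi4)$ outside a set of Hausdorff dimension zero.
\begin{enumerate}
\item[(a)] For $j=1,2$, the function $\frac{\log x}{\sqrt x}D_j(x;\eta)$ has a limiting logarithmic distribution of finite variance, whose support is unbounded above and below. In particular $D_j(x;\eta)=\Omega_\pm(\sqrt x/\log x)$.
\item[(b)] If LI and MIN also hold, then, with an absolute constant $c>0$,
\[
\dens\{x:D_1(x;\eta)<0\}>\tfrac12,\qquad \dens\{x:D_2(x;\eta)>0\}\ge1-e^{-c(\log\eta)^2}.
\]
\end{enumerate}
\end{theo}

Mean squares over the position of a sector were studied by Rudnick and Waxman \cite{RW} and by Huang, Liu and Rudnick \cite{HLR}. There the exceptional sectors depend on $x$, whereas a limiting distribution requires one exceptional set for all $x$. To our knowledge, no limiting distribution was known for a sharp sector, even under GRH and LI.

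We cannot treat $\eta=0$ under GRH alone. The primes with $a=1$, or with $|a-2b|=1$, are expected to contribute $\asymp\sqrt x/\log x$ by themselves, so this case is sensitive to prime values of quadratic polynomials. Gou, Wang and Xu \cite{GWX} recently deduced the asymptotic formula for the primes $n^2+1$ from GRH and the Ratios Conjecture. Hypotheses of the same kind, called $\mathrm R_j(\delta)$ in Section~\ref{sec ratios}, settle both conjectures.

\begin{theo}\label{ratios}
Assume GRH.
\begin{enumerate}
\item[(a)] Under $\mathrm R_1((\log M)^{-5})$, the function $\frac{\log x}{\sqrt x}D_1(x)$ has a limiting logarithmic distribution. If LI and MIN also hold, Conjecture~\ref{conjA} is true.
\item[(b)] Under $\mathrm R_2(C/\log M)$ for some $C>0$, Conjecture~\ref{conjB} is true. More precisely,
\[
\frac1Y\int_0^Y\Big|\frac{D_2(e^y)}{e^{y/2}}-\frac1{2\pi}\Big|^2\diff y\ll Y^{-1/2}.
\]
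\end{enumerate}
\end{theo}

Part (b) uses the customary range of shifts in the Ratios Conjecture. It shows that $D_2(x)\sim\sqrt x/2\pi$ on a set of logarithmic density one. Part (a) needs shifts closer to the critical line than is customary.

Section~\ref{sec general} states the general results and Section~\ref{sec angles} their consequences for Gaussian primes. These consequences and Theorem~\ref{races} are derived in Section~\ref{sec Hecke}. Theorem~\ref{ratios} is proved in Section~\ref{sec ratios}. The general results are proved in Section~\ref{sec proof}, which depends only on the notation of Section~\ref{sec general}.

\section{Chebyshev's bias with square-summable coefficients}\label{sec general}

\subsection{Background and setting}
Limiting distributions for finitely many $L$-functions are constructed in \cite{RS,ANS}. Fiorilli \cite{Fiorilli} and Devin \cite{DevinL} removed the Riemann Hypothesis by normalizing with the supremum of the real parts of the zeros, and we follow them. Races involving infinitely many $L$-functions go back to Sarnak \cite{Sarnak}; for function fields see \cite{CFJ}.

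We work with \emph{analytic $L$-functions} in the sense of \cite[Def.~1.1]{DevinL}. Such a function has an Euler product of degree $d$ and a standard functional equation, with no pole other than $s=1$. Its second moment $L(f^{(2)},s)$, obtained by squaring the local roots, continues past $\re s=1$ with no zero or pole on that line except possibly $s=1$. As in \cite{Devin}, the local roots are understood to have modulus at most $1$ at every prime.

Let $\mathcal S=(L(f_m,\cdot))_{m\ge0}$ be a sequence of real analytic $L$-functions, with degrees $d_m$ and analytic conductors $\mathfrak q(f_m)$. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of all their zeros. Put
\[
\ell_m=\log\mathfrak q(f_m)\ge d_m,\qquad o_m=\ord_{s=1}L(f_m^{(2)},s),
\]
\[
E_m(x)=\frac{\log x}{x^{\Theta}}\Big(\sum_{p\le x}\lambda_{f_m}(p)+\ord_{s=1}(L(f_m,s))\Li(x)\Big).
\]
Let $\ord(\gamma,m)$ be the order of $L(f_m,s)$ at $\Theta+i\gamma$, taken to be $0$ if this point is $1$. Finally, put
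\[
Q_m(y)=o_m+e^{-y/2}\sum_{p\le e^{y/2}}\lambda_{f_m^{(2)}}(p)\log p.
\]
We set $\kappa_m^2=\int_1^\infty Q_m(y)^2\diff y/y$ if $\Theta=\frac12$, and $\kappa_m=0$ otherwise.

Let $H$ be a real Hilbert space. A function $E$ with values in $H$ has \emph{limiting logarithmic distribution} $\mu$, a probability measure on $H$, if $\frac1Y\int_1^Yg(E(e^y))\diff y\to\int g\diff\mu$ for all bounded Lipschitz $g:H\to\mathbf R$. We call $E$ \emph{almost periodic} if $y\mapsto E(e^y)$ is $B^2$-almost periodic (see Section~\ref{sec proof}).

\begin{defi}
A sequence $b_m\ge0$ is a \emph{Bessel majorant} of the sequence $c_m\in H$ if $\|\sum z_mc_m\|^2\le\sum b_m^2|z_m|^2$ for all finitely supported real sequences $(z_m)$.
\end{defi}

The inequality then holds for complex $z_m$ too. If the $c_m$ are orthogonal one can take $b_m=\|c_m\|$.

\subsection{The main theorem}

\begin{theo}\label{main}
Let $\mathcal S$ be as above, and let $(b_m)$ be a Bessel majorant of $(c_m)\subset H$.
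\begin{enumerate}
\item[(i)] Suppose that $K^2=\sum b_m^2\ell_m^2<\infty$. Then $E=\sum c_mE_m$ is almost periodic and has a limiting logarithmic distribution $\mu$ on $H$, with
\begin{equation}\label{moments}
\begin{gathered}
\mathbb E(\mu)=\sum_{m\geq0}c_m\Big(\mathbf 1_{\Theta=1/2}\,o_m-\frac{\ord(0,m)}\Theta\Big),\\
\Var(\mu)=2\sum_{\gamma>0}\frac{\|\sum_mc_m\ord(\gamma,m)\|^2}{\Theta^2+\gamma^2}<\infty.
\end{gathered}
\end{equation}
Moreover $\mu(\|v\|>KR)\ll\exp(-a\sqrt R)$, with $a>0$ absolute.
\item[(ii)] Suppose that $H=L^2(\Omega,\nu)$ for a probability measure $\nu$, and that
\begin{equation}\label{ae condition}
\sum_{m\geq0}b_m^2(\ell_m+\kappa_m)^2\log^5(m+2)<\infty.
\end{equation}
Then for $\nu$-almost every $\omega$ the real function $E^\omega=\sum c_m(\omega)E_m$ is almost periodic. It has a limiting logarithmic distribution $\mu^\omega$, which satisfies \eqref{moments} with $c_m(\omega)$ in place of $c_m$. For these $\omega$ the series $\sum c_m(\omega)z_m$ converges whenever $z_m$ is one of
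\begin{equation}\label{list}
d_m,\quad o_m,\quad\ord_{s=1}L(f_m,s),\quad\lambda_{f_m}(p),\quad\ord(\gamma,m).
\end{equation}
\end{enumerate}
\end{theo}

\begin{cor}\label{scalar}
The conclusions of part \textup{(i)} hold for real $c_m$ with $K=\sum|c_m|\log\mathfrak q(f_m)<\infty$.
\end{cor}

Indeed, by Cauchy--Schwarz one can take $b_m^2=K|c_m|/\ell_m$. Corollary~\ref{scalar} contains the main theorem of \cite{Devin}, which assumes $\sum|c_m|d_m\log\mathfrak q(f_m)<\infty$ and the Riemann Hypothesis for the $L(f_m,\cdot)$ and their second moments. For the symmetric powers of an elliptic curve without complex multiplication, the condition $c_m\ll m^{-3-\epsilon}$ of \cite{Devin} becomes $c_m\ll m^{-2-\epsilon}$. Note that $\mu$ is a point mass if no zero has real part $\Theta$.

The hypothesis of (i) is optimal in the following sense. By the little Grothendieck theorem \cite[\S5]{Pisier}, it holds for some majorant exactly when $\sum\ell_mc_m$ converges unconditionally. For $L(f_m,s)=L(s,\chi_4)^{d_m}$, the value $E_m(3)$ is a fixed non-zero multiple of $\ell_m$. So in that example the hypothesis is necessary for $\sum\pm c_mE_m$ to be defined for all choices of signs.

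Part (ii) is the substantial part of the theorem. It requires a bound that is uniform in the length of the logarithmic average, and this is the maximal inequality of Proposition~\ref{maximal}.

\subsection{Sign changes}
In \cite{Devin}, sign changes under the Riemann Hypothesis are obtained when all $c_m\ge0$, or under an independence hypothesis on the zeros. One non-vanishing condition suffices.

\begin{prop}\label{signs}
Suppose that $\Theta=\frac12$.
\begin{enumerate}
\item[(a)] In Corollary~\ref{scalar}, if $\sum c_md_m\ne0$, then the support of $\mu$ is unbounded above and below.
\item[(b)] In Theorem~\ref{main}\textup{(ii)}, the same holds for $\mu^\omega$, for $\nu$-almost every $\omega$ such that $\sum c_m(\omega)d_m\ne0$.
\end{enumerate}
The exceptional sets here and in Theorem~\ref{main}\textup{(ii)} can be taken measurable and depending only on $\mathcal S$ and the functions $c_m$, not on $\nu$.
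\end{prop}

\section{Angles of Gaussian primes in sharp sectors}\label{sec angles}

From now on, sums involving $\theta_p$ run over primes $p\equiv1\bmod4$. Here $\theta_p\in(0,\pi)$ is the argument of $\pm a+2ib$, with the sign chosen so that this number is $1\bmod(2+2i)$. Let $\chi_8$ be the even primitive character modulo $8$. For an even $2\pi$-periodic function $\phi$, we put, as in \cite{Devin},
\[
E_\phi(x)=\frac{\log x}{\sqrt x}\Big(\sum_{p\le x}\phi(\theta_p)-\frac{\hat\phi(0)}2\Li(x)\Big),\qquad
F_\phi(x)=\frac{\log x}{\sqrt x}\sum_{p\le x}\chi_8(p)\phi(\theta_p).
\]
With $\phi_1(\theta)=\sgn\cos2\theta$ and $\phi_2(\theta)=\sgn\cos\theta$, one has $E_{\phi_1}=\frac{\log x}{\sqrt x}D_1$ and $F_{\phi_2}=\frac{\log x}{\sqrt x}D_2$.

Theorems 3.1 and 3.2 of \cite{Devin} assume $\hat\phi(m)\ll|m|^{-1-\epsilon}$. After almost any rotation, $\hat\phi(m)\ll|m|^{-1/2-\epsilon}$ is enough. For a real $\phi$, not necessarily even, put $c_0(\alpha)=\hat\phi(0)$, $c_m(\alpha)=2\re(\hat\phi(m)e^{im\alpha})$ for $m\geq1$, and
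\[
\phi^\alpha(\theta)=\sum_{m\ge0}c_m(\alpha)\cos m\theta.
\]
This is the Fourier series of $\frac12(\phi(\alpha+\theta)+\phi(\alpha-\theta))$. Let $r_m$ be the order at $\frac12$ of $L(s,\xi_m)$ in statements about $E$, and of $L(s,\psi_m)$ in statements about $F$.

\begin{theo}\label{gauss}
Assume GRH. Let $0<\sigma\le\frac12$ and suppose that $\sum|m|^{2\sigma}|\hat\phi(m)|^2<\infty$. Then the following holds for all $\alpha$ outside a set of Hausdorff dimension at most $1-2\sigma$.

The series $\phi^\alpha$ converges at $0$, $\pi$ and every $\theta_p$. The functions $E_{\phi^\alpha}$ and $F_{\phi^\alpha}$ are almost periodic, and have limiting logarithmic distributions with finite variance and mean
\[
-\frac{\hat\phi(0)+\phi^\alpha(\pi)}2-\sum_{m\ge0}c_m(\alpha)r_m.
\]
If $\phi^\alpha(0)\ne0$, their supports are unbounded above and below.

If $\phi$ has bounded variation, the exceptional set has dimension zero.
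\end{theo}

The number $1-2\sigma$ is also the dimension of the set on which the Fourier series of such a function may diverge \cite{Beurling,SZ}. For sectors, define
\[
\Delta(x;\alpha)=\frac{\log x}{\sqrt x}\sum_{p\le x}\Big(\mathbf 1_{\theta_p\le\alpha}-\frac\alpha\pi\Big),\qquad 0<\alpha<\pi.
\]

\begin{cor}\label{sectors}
Assume GRH.
\begin{enumerate}
\item[(a)] There is a set $\mathcal E$ of Hausdorff dimension zero such that for $\alpha,\beta\notin\mathcal E$ the functions $\Delta(x;\alpha)$ and $\Delta(x;\beta)-\Delta(x;\alpha)$ have limiting logarithmic distributions of finite variance. The first has mean $\frac\alpha{2\pi}-\frac2\pi\sum_{m\geq1}r_m\frac{\sin m\alpha}m$, and its support is unbounded above and below.
\item[(b)] The function $x\mapsto\Delta(x;\cdot)$, extended as an odd function of $\alpha$, has a limiting logarithmic distribution in the Sobolev space $H^\sigma(\mathbf R/2\pi\mathbf Z)$ for every $\sigma<\frac12$. In particular the discrepancy $\|\Delta(x;\cdot)\|_{L^q}$ has one for every $1\le q<\infty$.
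\end{enumerate}
\end{cor}

The range in (b) is optimal, since a function with jumps is not in $H^{1/2}$. One might hope to take $\epsilon=0$ in \cite[Th.~3.1]{Devin} with no exceptional set. This is false.

\begin{prop}\label{counter}
There is a continuous even function $\phi$, with $\hat\phi(m)\ll1/(m\log m)$ for $m\ge2$, such that $E_\phi$ has no limiting logarithmic distribution.
\end{prop}

\section{Hecke $L$-functions of $\mathbf Z[i]$}\label{sec Hecke}

\subsection{The two families}
Let $\xi((z))=z/|z|$ for $z\equiv1\bmod(2+2i)$. Let $\xi_m$ be the primitive character inducing $\xi^m$, and let $\psi_m(\mathfrak a)=\chi_8(N\mathfrak a)\xi^m(\mathfrak a)$. We use the following facts from \cite[\S4.1]{Devin}.

Both families consist of real analytic $L$-functions of degree $2$, with $\ell_m\ll\log(m+2)$. Only $L(s,\xi_0)=\zeta(s)L(s,\chi_4)$ has a pole. At $p\equiv1\bmod4$ the local roots are $e^{\pm im\theta_p}$ for $\xi_m$ and $\chi_8(p)e^{\pm im\theta_p}$ for $\psi_m$. At $p\equiv3\bmod4$ the local factor is $(1-(-1)^mp^{-2s})^{-1}$. The root number of $\xi_m$ is $-1$ exactly when $m\equiv5,7\bmod8$, and that of $\psi_m$ exactly when $m\equiv3\bmod4$.

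\begin{lem}\label{second}
In both families $o_0=-2$ and $o_m=(-1)^{m+1}$ for $m\geq1$. Under GRH, $\kappa_m\ll\log(m+2)$.
\end{lem}

\begin{proof}
For odd $p$ one has $\lambda_{f_m^{(2)}}(p)=\lambda_{\xi_{2m}}(p)+(-1)^m(1-\chi_4(p))$. This gives $o_m$, as in \cite{Devin}. The prime number theorem under GRH \cite[Th.~5.15]{IK} then gives $Q_m(y)\ll y^2e^{-y/4}\log(m+2)$.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Apart from a term $O_\alpha(\log x/\sqrt x)$ coming from $p=2$, the function $E_{\phi^\alpha}$ or $F_{\phi^\alpha}$ equals $\frac12\sum c_m(\alpha)E_m$ for the corresponding family. Let $\mathcal E$ be the union of the exceptional sets of Theorem~\ref{main}(ii) and Proposition~\ref{signs}(b) for these coefficients. It is a Borel set. Outside $\mathcal E$ all the assertions hold, because $\sum c_m(\alpha)d_m=2\phi^\alpha(0)$ and $\sum c_m(\alpha)o_m=-\hat\phi(0)-\phi^\alpha(\pi)$.

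Suppose that $\dim\mathcal E>\lambda>1-2\sigma$. By Frostman's lemma \cite[Th.~8.8]{Mattila}, $\mathcal E$ carries a probability measure $\nu$ with $\nu(I)\ll|I|^\lambda$ for all arcs $I$. Let $g$ be a trigonometric polynomial of degree at most $M$, and cut the circle into $M$ equal arcs. The large sieve inequality gives
\[
\int|g|^2\diff\nu\ll M^{-\lambda}\sum_I\max_I|g|^2\ll M^{1-\lambda}\sum_m|\hat g(m)|^2.
\]
By Cauchy--Schwarz over dyadic ranges of $m$, the $c_m$ have a Bessel majorant $b_m\ll_\epsilon|\hat\phi(m)|(m+1)^{(1-\lambda)/2+\epsilon}$ in $L^2(\nu)$. Since $1-\lambda<2\sigma$, Lemma~\ref{second} shows that \eqref{ae condition} holds. Hence $\nu(\mathcal E)=0$, a contradiction.

A function of bounded variation satisfies the hypothesis for every $\sigma<\frac12$, and $\mathcal E$ does not depend on $\sigma$. So $\dim\mathcal E=0$ in that case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sectors}]
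Take $\phi(t)=1-t/\pi$ on $(0,2\pi)$. Then $c_0=0$, $c_m(\alpha)=2\sin(m\alpha)/(\pi m)$, and $\phi^\alpha(\theta)=\mathbf 1_{\theta\le\alpha}-\alpha/\pi$ for $\theta\in[0,\pi]\smallsetminus\{\alpha\}$. Part (a) follows from Theorem~\ref{gauss}, once the $\theta_p$ are added to the exceptional set, since differences of almost periodic functions are almost periodic. For (b), the $c_m$ are orthogonal in $H^\sigma$ with norms $\asymp m^{\sigma-1}$, so Theorem~\ref{main}(i) applies. Finally, $H^\sigma$ embeds in $L^q$ when $\sigma$ is close to $\frac12$.
\end{proof}

We need some standard facts about the random variable
\begin{equation}\label{random}
X=\mathfrak m+\sum_na_n\cos\vartheta_n,\qquad\sum a_n^2<\infty,\quad\sum|a_n|=\infty,
\end{equation}
where the $\vartheta_n$ are independent and uniform on the circle (see \cite{RS,MN}). Its law has no atoms, is symmetric about $\mathfrak m$, and has support $\mathbf R$. Hence $\mathbb P(X<0)>\frac12$ if $\mathfrak m<0$. If $\mathfrak m>0$, Hoeffding's inequality gives $\mathbb P(X\le0)\le\exp(-\mathfrak m^2/(2\sum a_n^2))$.

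\begin{proof}[Proof of Theorem~\ref{races}]
The function $\phi_j^\eta$ vanishes at distance less than $\eta$ from a jump of $\phi_j$, and equals $\phi_j$ at greater distance. So, for all but countably many $\eta$, the two functions in (a) are $E_{\phi_1^\eta}$ and $F_{\phi_2^\eta}$. Since $\phi_j^\eta(0)=1$, Theorem~\ref{gauss} gives (a).

Under LI the characters $e_\gamma$, $\gamma>0$, in the models \eqref{model} below are independent and uniform. The limiting laws therefore have the form \eqref{random}, with amplitudes $c_m(\eta)/|\frac12+i\gamma|$. In particular $\sum a_n^2\ll\sum m^{-2}\log(m+2)\ll1$, uniformly in $\eta$. We have
\begin{equation}\label{square wave}
\sgn\cos t=\frac4\pi\sum_{k\geq1}\frac{\chi_4(k)}k\cos kt.
\end{equation}
For $j=1$ only even $m$ occur, so $\mathfrak m=-\frac12$ under MIN. For $j=2$,
\[
\mathfrak m=\frac12+\frac4\pi\sum_{m\equiv3\bmod4}\frac{\cos m\eta}m=\frac1\pi\log\cot\frac\eta2\geq\frac1\pi\log\frac1\eta.
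\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $\mathcal X$ be the Banach space of real, even, continuous $\phi$ with $\hat\phi(0)=0$ and finite norm $\|\phi\|_\infty+\sup_{m\geq2}|\hat\phi(m)|m\log m$. Let $\mathcal F_n$ be the set of $\phi\in\mathcal X$ such that, for all $Y\ge n$, the set $\{y\in[Y,2Y]:|E_\phi(e^y)|>n\}$ has measure at most $Y/3$. Each $\mathcal F_n$ is closed. If $E_\phi$ has a limiting distribution, then $\phi$ lies in some $\mathcal F_n$. By Baire's theorem it suffices to show that $\mathcal F_n$ has empty interior.

Let $Y$ be large. For the primes $p\le e^{2Y}$, choose disjoint intervals $J_p\subset[N,\infty)$ with $1\le\sum_{m\in J_p}1/(m\log m)\le2$. Put
\[
g_p(t)=\sum_{m\in J_p}\frac{\cos mt}{m\log m},\qquad h(\theta)=\sum_{p\le e^{2Y}}\big(g_p(\theta-\theta_p)+g_p(\theta+\theta_p)\big).
\]
Then $|g_p|\le2$, $g_p(0)\geq1$ and $g_p(t)\ll1/(N|\sin\frac t2|)$. The points $\pm\theta_p$ are distinct. Hence, for $N$ large in terms of $Y$, we have $\|h\|_{\mathcal X}\ll1$ and $h(\theta_p)\ge\frac12$ for all $p\le e^{2Y}$. Thus $E_h(e^y)\gg e^{Y/2}$ on $[Y,2Y]$. If $\phi$ and $\phi+\epsilon h$ were both in $\mathcal F_n$, then $\epsilon E_h(e^y)\le2n$ for some $y\in[Y,2Y]$. For fixed $\epsilon>0$ and large $Y$ this is impossible.
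\end{proof}

\section{The two conjectures and ratios of $L$-functions}\label{sec ratios}

This section uses the notation and results of Sections~\ref{sub norms} and~\ref{sub one}. We assume GRH throughout.

\subsection{The hypothesis}
Fix $j\in\{1,2\}$, and let $k$ run over odd positive integers. For $j=1$ put $L_k(s)=L(s,\xi_{2k})$, $W_k=1$ and $(q,m)=(16,2k)$. For $j=2$ put $L_k(s)=L(s,\psi_k)$, $W_k=\chi_4(k)$ and $(q,m)=(64,k)$. The functional equation is
\[
L_k(\tfrac12+z)=W_k\Phi_k(z)L_k(\tfrac12-z),\qquad\Phi_k(z)=\Big(\frac{2\pi}{\sqrt q}\Big)^{2z}\frac{\Gamma(\frac{m+1}2-z)}{\Gamma(\frac{m+1}2+z)}.
\]
We write $t=\im z$. By Stirling's formula, $|\Phi_k(z)|\asymp(k+|t|)^{-2\re z}$ for $|\re z|\le\frac1{10}$.

Averaging each local factor of $L_k(\frac12+u)/L_k(\frac12+v)$ over the angle gives
\[
G_j(u,v)=\prod_{p\equiv1\,(4)}\frac{1-2p^{-1-u-v}+p^{-1-2v}}{1-p^{-1-2u}}\prod_{p\equiv3\,(4)}\frac{1+(-1)^jp^{-1-2v}}{1+(-1)^jp^{-1-2u}}.
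\]
This product continues meromorphically as $G_j=Z_jA_j$, where
\[
Z_1(u,v)=Z_2(v,u)=\frac{\zeta(1+2u)L(1+2v,\chi_4)}{\zeta(1+u+v)L(1+u+v,\chi_4)}.
\]
The Euler product $A_j$ is holomorphic and bounded for $|\re u|,|\re v|\le\frac15$, and $A_j(z,z)=1$.

\begin{defi}
Let $\delta=\delta(M)$ be positive and decreasing. \emph{Hypothesis} $\mathrm R_j(\delta)$ asserts that there is $\tau\in(0,\frac12)$ such that, for $a\in\{1,3\}$ and large $M$,
\[
\sum_{\substack{k<M\\k\equiv a\bmod4}}\Big(\frac{L_k(\frac12+u)}{L_k(\frac12+v)}-G_j(u,v)-W_k\Phi_k(u)G_j(-u,v)\Big)\ll M^{1-\tau},
\]
uniformly for $\delta(M)\le\re u,\re v\le\frac1{10}$, $|u-v|\le\frac1{10}$ and $|\im v|\le M^\tau$.
\end{defi}

The main terms are those of the recipe of Conrey, Farmer and Zirnbauer \cite{CFZ}. Closely related families are treated in \cite{CS,Waxman,GWX}, and the symmetry types of such families are determined in \cite{DDW}.

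\subsection{Dyadic blocks}
Assume $\mathrm R_j(\delta)$, with $\delta$ as in Theorem~\ref{ratios}. Below, $M$ is a power of $2$, $\cL=\log2M$, and $k\sim M$ means $M\le k<2M$. Put $B_0(z)=(\partial_uG_j)(z,z)$ and
\[
B(z)=(\partial_uG_j)(-z,z)=\frac4\pi\zeta(1+(-1)^j2z)L(1-(-1)^j2z,\chi_4)A_j(-z,z).
\]
Standard bounds near the line $\re s=1$ \cite[Ch.~6 and 11]{MV} give
\begin{equation}\label{B bound}
B_0(z),\ B(z)=\frac{(-1)^j}{2z}+O(\log^2(|t|+3))
\end{equation}
when $0<\re z\le\frac1{10}$ and $\re z\ll1/\log(|t|+3)$. We differentiate the hypothesis with respect to $u$ by Cauchy's formula, noting that $G_j(-z,z)=0$. For $\re z=2\delta$, $|t|\le M^\tau$ and $M\le M'\le2M$, this gives
\begin{equation}\label{log derivative}
\sum_{\substack{M\le k<M'\\k\equiv a\bmod4}}\Big(\frac{L_k'}{L_k}(\tfrac12+z)-B_0(z)+W_k\Phi_k(z)B(z)\Big)\ll\frac{M^{1-\tau}}\delta.
\end{equation}

Write $-L_k'/L_k=\sum\Lambda_k(n)n^{-s}$ and $\Lambda^*(n)=\frac2\pi\sum_k\chi_4(k)\Lambda_k(n)/k$. By \eqref{square wave}, $|\Lambda^*|\le\Lambda$ and $D_j(x)=\sum_{p\le x}\Lambda^*(p)/\log p$. Put
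\[
U(y)=e^{-y/2}\sum_{n\le e^y}\Lambda^*(n),\qquad U_M(y)=e^{-y/2}\sum_{k\sim M}\frac{\chi_4(k)}k\sum_{n\le e^y}\Lambda_k(n).
\]
The terms $k\ge N$ in \eqref{square wave} contribute $O(1/(N|\cos t|))$. Since $(a+2ib)^n$ has odd real part and even imaginary part, $|\cos n\theta_p|$ and $|\cos2n\theta_p|$ are at least $p^{-n}$. So the terms $k\ge N$ contribute $O(n\Lambda(n)/N)$ to $\Lambda^*(n)$, and
\begin{equation}\label{blocks}
U(y)=\frac2\pi\sum_{M\le e^{4Y}}U_M(y)+O(e^{-Y/2})\qquad(Y\le y\le2Y).
\end{equation}

Fix a smooth $w$ supported in $[-1,1]$ with integral $1$. Put $w_T(y)=Tw(Ty)$ and $\tilde w(z)=\int w(y)e^{-zy}\diff y$. Define
\[
I_k(y)=\frac1{2\pi i}\int B(z)\Phi_k(z)\tilde w(z/T)\frac{e^{zy}}{\frac12+z}\diff z,
\]
the integral being taken over any vertical line with $0<\re z\le\frac1{10}$.

\begin{lem}\label{block lemma}
Let $M\le e^{4Y}$ be large and let $T\geq2$.
\begin{enumerate}
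\item[(a)] $\|U_M-U_M*w_T\|_Y\ll\cL(T^{-1/2}\log T+e^{-Y/4})$.
\item[(b)] If $Y\ge1/\delta$, then $\|U_M\|_Y\ll\cL\sqrt\delta+\cL^{-3/2}$.
\item[(c)] If $T\le M^{\tau/2}$ and $Y\le y\le2Y$, then
\[
U_M*w_T(y)=\sum_{k\sim M}\frac{\chi_4(k)W_k}kI_k(y)+O(M^{-\tau/2}e^{4\delta Y}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{one}(a), $U_M$ equals $-\sum_{k\sim M}\chi_4(k)S_{L_k}/k$, up to an error of norm $O(\cL e^{-Y/4})$ in $L^2(Y-1,\infty)$. Part (a) follows from Lemma~\ref{gallagher}, because $(1-\tilde w(i\gamma/T))/\rho\ll\min(1/T,1/|\rho|)$.

For (b), let $\re z=2\delta$ and $|t|\le\cL^6+1$. We claim that $B_0(z)-W_k\Phi_k(z)B(z)\ll\cL$. For $j=2$ this follows from \eqref{B bound}. For $j=1$ we also use $(\Phi_k(z)-1)/z\ll\cL$, which is clear for $|z|\geq1/\cL$ and follows from Schwarz's lemma otherwise. The Hadamard factorization gives
\[
\re\frac{L_k'}{L_k}(\tfrac12+z)=\sum_\gamma\frac{2\delta}{4\delta^2+(t-\gamma)^2}+O(\cL).
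\]
By \eqref{log derivative} and positivity, the $L_k$ with $k\sim M$ have in all $O(\delta M\cL)$ zeros with $|\gamma-t|\le\delta$. By \eqref{plancherel} and Cauchy--Schwarz, the zeros with $|\gamma|\le\cL^6$ contribute
\[
\ll\frac{\delta M\cL}{M^2}\sum_{k\sim M}\sum_\rho\frac1{|\rho|^2}\ll\delta\cL^2
\]
to $\|U_M\|_Y^2$. By \eqref{tail}, the other zeros contribute $O(\cL^{-3/2})$ to the norm.

For (c), Laplace inversion gives
\[
U_M*w_T(y)=-\frac1{2\pi i}\int_{(2\delta)}\sum_{k\sim M}\frac{\chi_4(k)}k\frac{L_k'}{L_k}(\tfrac12+z)\tilde w(z/T)\frac{e^{zy}}{\frac12+z}\diff z.
\]
For $|t|\le M^\tau$, insert \eqref{log derivative} by partial summation. The term $B_0$ is negligible because $\sum_{k\sim M}\chi_4(k)/k\ll1/M$. For $|t|>M^\tau$, both $L_k'/L_k$ and $B\Phi_k$ are $\ll|t|^{O(1)}$, while $\tilde w(z/T)\ll_A|t|^{-A}$ for every $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{ratios}}
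Let $V(y)=e^{-y/2}\sum_{p\le e^y}\Lambda^*(p)$. With $\mathcal T$ as in \eqref{T}, partial summation gives
\begin{equation}\label{D from V}
ye^{-y/2}D_j(e^y)=V(y)+\mathcal TV(y).
\end{equation}

\begin{proof}[Proof of part \textup{(a)}]
We claim that $\|U_M\|_Y\ll\cL^{-3/2}$ for all large $M\le e^{4Y}$. For $Y\geq1/\delta$ this is Lemma~\ref{block lemma}(b). For $Y<1/\delta$, use parts (a) and (c) of the lemma with $T=\cL^6$. On $\re z=2\delta$ we have $e^{zy}\ll1$, $\Phi_k(z)\ll1$ and $\Phi_{k+2}(z)/\Phi_k(z)=1+O(|z|/k)$. Hence $\sum_{k\sim M}\chi_4(k)\Phi_k(z)/k\ll(1+|z|)/M$, and the main term in (c) is $\ll\cL^{O(1)}/M$. This proves the claim.

The sum of $\cL^{-3/2}$ over the powers of $2$ converges, and each $U_M$ is $B^2$-almost periodic. By \eqref{blocks}, so is $U$, and its model is $\frac2\pi$ times the sum of the models of the $U_M$.

We have $\Lambda^*(p^2)=\log p$ for $p\equiv3\bmod4$ and $\Lambda^*(p^2)=\sgn(\cos4\theta_p)\log p$ for $p\equiv1\bmod4$. By Hecke's theorem, $V=U-\frac12+o(1)$. By \eqref{T bound}, $\mathcal TV\in L^2(1,\infty)$. So \eqref{D from V} shows that the limiting distribution exists. Under LI and MIN it has the form \eqref{random} with $\mathfrak m=-\frac12$, which gives Conjecture~\ref{conjA}.
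\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Let $Y$ be large, let $T=Y^3$, and let $M_0$ be the least power of $2$ with $(\log M_0)^2\ge16CY/\tau$. By Lemma~\ref{block lemma}(b), and Proposition~\ref{one}(a) for bounded $M$,
\[
\sum_{M<M_0}\|U_M\|_Y\ll(\log M_0)^{3/2}\ll Y^{3/4}.
\]
For $M_0\le M\le e^{4Y}$ we replace $U_M$ by $U_M*w_T$, at a total cost of $O(Y^{1/2}\log Y)$ in norm. For these $M$ we have $e^{4\delta Y}\le M^{\tau/4}$. Since $\chi_4(k)W_k=1$, Lemma~\ref{block lemma}(c) gives $U_M*w_T=\sum_{k\sim M}I_k/k+O(M^{-\tau/4})$.

Put $v=y-2\log k$, and move the line in $I_k$ to $\re z=-\frac1{10}$ if $v>0$ and to $\re z=\frac1{10}$ otherwise. The only pole in the strip is $z=0$, with residue $1$. Therefore
\[
I_k(y)=\mathbf 1_{v>0}+O(T^2e^{-|v|/10}).
\]
For $|v|\le100\log Y$ we use instead the line $\re z=1/\log T$. There \eqref{B bound} applies for $|t|\le T^2$, and the rest of the line is negligible, so $I_k(y)\ll(\log Y)^3$. Hence, for $Y\le y\le 2Y$,
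\[
\frac2\pi\sum_{M_0\le M\le e^{4Y}}\sum_{k\sim M}\frac{I_k(y)}k=\frac2\pi\sum_{\substack{M_0\le k<e^{y/2}\\k\text{ odd}}}\frac1k+O((\log Y)^4)=\frac y{2\pi}+O(\sqrt Y).
\]
Since $V=U+O(1)$, we obtain $\|V-y/2\pi\|_Y\ll Y^{3/4}$. In particular $V/y^2\in L^2$, so $\mathcal TV/y\in L^2$ by \eqref{T} and Young's inequality. Now \eqref{D from V} gives $\|e^{-y/2}D_2(e^y)-\frac1{2\pi}\|_Y\ll Y^{-1/4}$. Summing over dyadic ranges gives the stated bound, and Chebyshev's inequality gives Conjecture~\ref{conjB}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec proof}

\subsection{Norms and exponential sums}\label{sub norms}
For a function $F$ on $[1,\infty)$, put
\[
\|F\|_Y^2=\frac1Y\int_Y^{2Y}\|F(y)\|^2\diff y,\qquad\|F\|_*=\sup_{Y\ge1}\|F\|_Y,\qquad\|F\|_B=\limsup_{Y\to\infty}\|F\|_Y.
\]
The function $F$ is $B^2$-almost periodic if it is a limit of trigonometric polynomials for $\|\cdot\|_B$.

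Let $\mathbb B$ be the Bohr compactification of $\mathbf R$, with its Haar probability measure, and let $e_\gamma$ be the character extending $e^{i\gamma y}$. A trigonometric polynomial $P$ satisfies $\|P\|_B=\|P\|_{L^2(\mathbb B)}$. By the Kronecker--Weyl theorem, its limiting distribution is its law on $\mathbb B$. Passing to the limit, every $B^2$-almost periodic $F$ has a \emph{model} $X\in L^2(\mathbb B;H)$, depending linearly on $F$, with $\|X\|_2=\|F\|_B$. For Lipschitz $g$, the averages of $g(F)$ and $g(P)$ differ asymptotically by $O(\|F-P\|_B)$. So the law of $X$ is the limiting distribution of $F$.

Let $P$ now be a finite multiset of points $\rho=\beta+i\gamma$ with $0\le\beta\le\Theta$, carrying complex weights $a_\rho$. Define
\[
\mathcal V(P)^2=\sup_{\sigma\in\mathbf R}\ \sup_{\mathcal I}\ \sum_{I\in\mathcal I}\Big|\sum_{\beta\ge\sigma,\ \gamma\in I}a_\rho\Big|^2,
\]
where $\mathcal I$ runs over finite families of disjoint intervals. Clearly $\mathcal V(P)\le\sum|a_\rho|$. The next lemma extends Gallagher's lemma \cite{Gallagher} to complex frequencies and to all lengths $Y$ at once.

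\begin{lem}\label{gallagher}
Let $F(y)=\sum_{\rho\in P}a_\rho e^{(\rho-\Theta)y}$ and $P_n=\{\rho\in P:n\le\gamma<n+1\}$. Then
\[
\int_0^1|F(y)|^2\diff y+\|F\|_*^2\ll\sum_{n\in\mathbf Z}\mathcal V(P_n)^2.
\]
\end{lem}

\begin{proof}
The Fourier transform of $\mathbf 1_{[0,1/Y]}$ has modulus $\gg1/Y$ on $[0,2Y]$. By Plancherel's theorem, any finite sum with real frequencies satisfies
\begin{equation}\label{plancherel}
\frac1Y\int_0^{2Y}\Big|\sum_\rho a_\rho e^{i\gamma y}\Big|^2\diff y\ll\int_0^1\sum_{l\in\mathbf Z}\Big|\sum_{l+u\le Y\gamma<l+u+1}a_\rho\Big|^2\diff u.
\end{equation}
Apply this to $F_s(y)=\sum_{\beta\ge\Theta-s}a_\rho e^{i\gamma y}$, with $s\geq0$ and $Y\geq1$. Each inner sum on the right meets at most two of the $P_n$. So the right side is at most $2\sum_n\mathcal V(P_n)^2$.

For $y>0$ we have $F(y)=\int_0^\infty ye^{-sy}F_s(y)\diff s$. Hence $|F|\le\int_0^\infty2Ye^{-sY}|F_s|\diff s$ on $[Y,2Y]$. Since $F_s=F_1$ for $s\geq1$, we also have $|F|\le|F_1|+\int_0^1|F_s|\diff s$ on $[0,1]$. Minkowski's inequality finishes the proof.
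\end{proof}

\subsection{One $L$-function}\label{sub one}
Let $f=f_m$, and omit the index $m$. Put $r=-\ord_{s=1}L(f,s)$. Comparison with $\zeta'/\zeta$ gives $|r|,|o|\le d$. Let $\rho=\beta+i\gamma$ run, with multiplicity, over the zeros $\rho\ne1$ of $L(f,s)$ with $\beta>\frac18$. By \cite[Prop.~5.7]{IK}, for $s=\sigma+it$ with $\frac14\le\sigma\le2$,
\begin{gather}
\#\{\rho:|\gamma-t|\le1\}\ll\ell\log(|t|+3),\label{count}\\
\frac{L'}L(f,s)=-\frac r{s-1}+\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\ell\log(|t|+3)),\label{local}
\end{gather}
with absolute constants. Let $S_{f,T}(y)=\sum_{|\gamma|\le T}e^{(\rho-\Theta)y}/\rho$. By Lemma~\ref{gallagher} and \eqref{count}, these sums converge, for $\|\cdot\|_*$ and in $L^2(0,1)$, to a function $S_f$ with
\begin{equation}\label{tail}
\|S_f\|_{L^2(0,1)}+\|S_f\|_*\ll\ell,\qquad\|S_f-S_{f,T}\|_*\ll\ell\,T^{-1/2}\log T\quad(T\geq2).
\end{equation}
To pass from sums weighted by $\log p$ to unweighted sums we use the operator
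\begin{equation}\label{T}
\mathcal TV(y)=y\int_{\log2}^ye^{-\Theta(y-u)}V(u)\frac{\diff u}{u^2}.
\end{equation}
Its kernel is $\ll e^{-(y-u)/4}/u$. So, by Young's inequality,
\begin{equation}\label{T bound}
\int_1^\infty|\mathcal TV|^2\diff y\ll\int_{\log2}^\infty|V(u)|^2\frac{\diff u}{u^2}\ll\int_0^1|V|^2\diff u+\|V\|_*^2.
\end{equation}

\begin{prop}\label{one}
For almost every $y$ the following hold.
\begin{enumerate}
\item[(a)] $\sum_{n\le e^y}\Lambda_f(n)-re^y=-e^{\Theta y}S_f(y)+h(y)$, where $\int_0^\infty|h|^2e^{-y/2}\diff y\ll\ell^2$.
\item[(b)] $E(e^y)=-S_f(y)+\mathbf 1_{\Theta=1/2}(o-Q(y))+R(y)$, where $\int_1^\infty|R|^2\diff y\ll_\Theta\ell^2$.
\end{enumerate}
Moreover $E_m(e^y)$ is $B^2$-almost periodic, $\|E_m(e^y)\|_*\ll_\Theta\ell_m$, and its model is
\begin{equation}\label{model}
X_m=\mathbf 1_{\Theta=1/2}\,o_m-\sum_{\gamma\in\mathbf R}\frac{\ord(\gamma,m)}{\Theta+i\gamma}e_\gamma.
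\end{equation}
\end{prop}

\begin{proof}
Define $h$ on $[0,\infty)$ by (a). Its Laplace transform on $\re s=2$ is
\[
J(s)=-\frac1s\frac{L'}L(f,s)-\frac r{s-1}+\sum_\rho\frac1{\rho(s-\rho)},
\]
which is holomorphic for $\re s>\frac18$. Use \eqref{local} and the identity $\frac1{\rho(s-\rho)}-\frac1{s(s-\rho)}=\frac1{s\rho}$ for the zeros with $|\gamma-t|\le1$, and \eqref{count} for the others. For $\frac14\le\sigma\le2$ we get
\[
J(s)\ll\ell\sum_{n\in\mathbf Z}\frac{\log(|n|+3)}{(1+|n|)(1+|n-t|)}\ll\ell\,\frac{\log^2(|t|+3)}{|t|+3}.
\]
The inversion integral can therefore be moved to $\re s=\frac14$, and Plancherel's theorem gives (a).

Put $V(y)=e^{-\Theta y}(\sum_{p\le e^y}\lambda_f(p)\log p-re^y)$. Removing the prime powers from (a) gives
\[
V(y)=-S_f(y)+e^{(1/2-\Theta)y}(o-Q(y))+e^{-\Theta y}h(y)+O(de^{-y/6}).
\]
By Chebyshev's bound, $Q\ll d$. Partial summation gives $E(e^y)=V(y)+\mathcal TV(y)+O(dye^{-y/2})$. Now \eqref{tail} and \eqref{T bound} give (b) and the bound for $\|E\|_*$.

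Finally $Q(y)\to0$. This follows from the Wiener--Ikehara theorem, applied to the non-negative coefficients $d\Lambda(n)+\Lambda_{f^{(2)}}(n)$. The terms of $S_{f,T}$ with $\beta<\Theta$ also tend to $0$, and $\|R\|_B=0$. So (b) and \eqref{tail} give almost periodicity and \eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
The series $E(x)$ converges in $H$ because $E_m(x)\ll_xd_m$. Applying the Bessel inequality at each $y$, we get
\[
\Big\|\sum_{m>M}c_mE_m(e^y)\Big\|_*^2\le\sum_{m>M}b_m^2\|E_m(e^y)\|_*^2\ll\sum_{m>M}b_m^2\ell_m^2\longrightarrow0.
\]
So $E$ is almost periodic with model $X=\sum c_mX_m$, and Parseval's identity on $\mathbb B$ gives \eqref{moments}.

For the tails, write $X=X'+X''$, where $X''$ contains the frequencies $|\gamma|>T$. By \eqref{count} and the Bessel inequality, $\|X'\|\ll K(\log T)^2$ everywhere and $\mathbb E\|X''\|^2\ll K^2(\log T)^2/T$. For large $R$, take $T=\exp(a\sqrt R)$ with $a$ small and apply Chebyshev's inequality.
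\end{proof}

\subsection{A maximal inequality}
Let now $H=L^2(\Omega,\nu)$. The next lemma is a two-parameter form of the Rademacher--Menshov inequality for the square variation; for the one-parameter form see Lewko and Lewko \cite{LL}. We apply the dyadic decomposition to the zeros of all the $L$-functions together. The loss depends only on the number of $L$-functions, and nothing is assumed about the spacing of the zeros.

\begin{lem}\label{RM}
Let $\mathcal M$ be a set of $N$ indices. Let $P$ be the disjoint union of finite multisets $P^{(m)}$ of cardinalities $Z_m$, for $m\in\mathcal M$. Give $\rho\in P^{(m)}$ the weight $a_\rho=c_m(\omega)u_\rho$, where $|u_\rho|\le1$ and $u_\rho$ does not depend on $\omega$. Then
\[
\int\mathcal V(P)^2\diff\nu\ll\log^4(2N)\sum_{m\in\mathcal M}b_m^2Z_m^2.
\]
\end{lem}

\begin{proof}
Order $P$ by increasing $\gamma$, breaking ties arbitrarily. In each non-empty $P^{(m)}$ mark every $\lceil Z_m/N\rceil$-th point. Cut $P$ into \emph{rows}, which are the marked points and the maximal runs of unmarked points. There are at most $2N^2+1$ rows. An unmarked row contains at most $Z_m/N$ points of each $P^{(m)}$. Define \emph{columns} in the same way, ordering by $\beta$.

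Fix $\sigma$ and $\mathcal I$. For $I\in\mathcal I$, let $\mathcal R_I$ be the union of the rows contained in $\{\gamma\in I\}$. Let $\mathcal C$ be the union of the columns contained in $\{\beta\geq\sigma\}$. The set $\{\beta\ge\sigma,\gamma\in I\}$ consists of $\mathcal R_I\cap\mathcal C$ and a remainder, which is covered by two unmarked rows and one unmarked column.

Put $A=\sum|c_m(\omega)|Z_m$. The sum of $|a_\rho|$ over one remainder is at most $3A/N$, and over all the remainders together it is at most $A$. So the sum over $I$ of the squared contributions of the remainders is at most
\[
3A^2/N\le3\sum|c_m(\omega)|^2Z_m^2.
\]
The integral of this bound is at most $3\sum b_m^2Z_m^2$.

Next group the rows into dyadic blocks, at $G\ll\log2N$ levels, and do the same for the columns. Each $\mathcal R_I$ is a disjoint union of at most $2G$ row blocks, and different $I$ use different blocks. Likewise $\mathcal C$ is a disjoint union of at most $2G$ column blocks. By Cauchy--Schwarz,
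\[
\sum_{I\in\mathcal I}\Big|\sum_{\rho\in\mathcal R_I\cap\mathcal C}a_\rho\Big|^2\le4G^2\sum_{R,C}\Big|\sum_{\rho\in R\cap C}a_\rho\Big|^2,
\]
where $R$ and $C$ run over all row blocks and all column blocks. The right side does not depend on $\sigma$ or $\mathcal I$. For each of the $G^2$ pairs of levels, the sets $R\cap C$ partition $P$. For such a pair the Bessel inequality gives
\[
\sum_{R,C}\int\Big|\sum_{\rho\in R\cap C}a_\rho\Big|^2\diff\nu\le\sum_mb_m^2\sum_{R,C}|P^{(m)}\cap R\cap C|^2\le\sum_mb_m^2Z_m^2.\qedhere
\]
\end{proof}

\begin{prop}\label{maximal}
For every set $\mathcal M$ of $N$ indices,
\[
\int\Big\|\sum_{m\in\mathcal M}c_m(\omega)E_m(e^y)\Big\|_*^2\diff\nu(\omega)\ll_\Theta\log^4(2N)\sum_{m\in\mathcal M}b_m^2(\ell_m+\kappa_m)^2.
\]
\end{prop}

\begin{proof}
We treat separately the terms in Proposition~\ref{one}(b). Apply Lemma~\ref{gallagher} to $\sum c_m(\omega)S_{f_m,T}$, and then Lemma~\ref{RM} to each $P_n$. In $P_n$ we have $1/\rho\ll1/(1+|n|)$ and $Z_m\ll\ell_m\log(|n|+3)$. The sum over $n$ converges, and letting $T\to\infty$ gives the required bound for the $S_{f_m}$.

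The constants $o_m$ contribute at most $\sum b_m^2d_m^2$. For the terms $Q_m$ and $R_m$, use $\|F\|_*^2\le2\int_1^\infty|F|^2\diff y/y$ and apply the Bessel inequality at each $y$. They contribute $O(\sum b_m^2(\kappa_m^2+\ell_m^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Put $N_l=2^{2^l}$. Call $\omega$ \emph{good} if
\begin{equation}\label{good}
\sum_{l\geq0}2^l\Big\|\sum_{N_l\le m<N_{l+1}}c_m(\omega)E_m(e^y)\Big\|_*^2<\infty
\end{equation}
and $\sum c_m(\omega)z_m$ converges for each of the countably many sequences \eqref{list}. The set of good points is measurable and does not depend on $\nu$.

On $[N_l,N_{l+1}]$ we have $\log m\asymp2^l$. By Proposition~\ref{maximal} and \eqref{ae condition}, the sum \eqref{good} has a finite integral. Each sequence in \eqref{list} is $O(\ell_m)$. Apply Lemma~\ref{RM} to the functions $z_mc_m$, with a single point $\Theta+im$ for each $m$. It shows in the same way that
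\[
\sum_{l\geq0}2^l\max_{n<N_{l+1}}\Big|\sum_{N_l\le m\le n}z_mc_m(\omega)\Big|^2
\]
has a finite integral. Hence almost every $\omega$ is good.

For good $\omega$ the series $E^\omega(x)$ converges for every $x$. By \eqref{good}, its partial sums over $m<N_l$ converge for $\|\cdot\|_*$. So $E^\omega$ is almost periodic, with model
\[
X^\omega=\lim_{l\to\infty}\sum_{m<N_l}c_m(\omega)X_m\quad\text{in }L^2(\mathbb B).
\]
The Fourier coefficients of $X^\omega$ are read off from \eqref{model}, and Parseval's identity gives \eqref{moments}.
\end{proof}

\subsection{Sign changes}
The proof of part (a) below is Littlewood's argument, in the form with the Fej\'er kernel due to Ingham \cite{Ingham}.

\begin{proof}[Proof of Proposition~\ref{signs}]
(a) Average the translates of the model $X$ by real numbers against the Fej\'er kernel with Fourier transform $\max(0,1-|\gamma|/T)$. The result $X_T$ has an absolutely convergent Fourier series, so it is continuous on $\mathbb B$. The kernel is non-negative. So a one-sided bound for $X$ that holds almost everywhere holds for $X_T$ at every point.

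At the real points $\pm1/T$ we have
\[
X_T(\pm1/T)=O(1)\mp\sum_mc_m\sum_{0<\gamma\le T}\ord(\gamma,m)\Big(1-\frac\gamma T\Big)\frac{2\gamma\sin(\gamma/T)}{\frac14+\gamma^2}.
\]
By \eqref{count}, the inner sum is $O(\ell_m\log T)$. The function $L(f_m,s)$ has $\sim\frac{d_m}{2\pi}T\log T$ zeros with $0<\gamma\le T$ \cite[Th.~5.8]{IK}. So for fixed $m$ the inner sum is $\sim c\,d_m\log T$, where $c=\frac1\pi\int_0^1(1-u)\frac{\sin u}u\diff u>0$. By dominated convergence,
\[
X_T(\pm1/T)=\mp\Big(c\sum_mc_md_m+o(1)\Big)\log T.
\]
Thus $X$ is essentially unbounded on both sides.

(b) For $n\geq1$, let $A$ be the set of good $\omega$ such that $\sum c_m(\omega)d_m>0$ and $X^\omega\le n$ almost everywhere. It is measurable and does not depend on $\nu$. Suppose that $\nu(A)>0$, and put $\bar c_m=\int_Ac_m\diff\nu$. For suitable signs,
\[
\sum_{m\le M}|\bar c_m|\ell_m=\int_A\sum_{m\le M}\pm\ell_mc_m\diff\nu\le\Big(\sum_mb_m^2\ell_m^2\Big)^{1/2}.
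\]
So Corollary~\ref{scalar} applies to $(\bar c_m)$. The series $\sum c_md_m$ converges in $L^2(\nu)$ and $\sum c_mX_m$ converges in $L^2(\nu;L^2(\mathbb B))$, so both can be integrated termwise over $A$. This gives $\sum\bar c_md_m>0$ and $\sum\bar c_mX_m=\int_AX^\omega\diff\nu\le n$, which contradicts (a). The other three choices of signs are treated in the same way.
\end{proof}

\end{document}
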